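\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^1}
\newcommand{\ga}{\gamma}
\newcommand{\veps}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\nrml}{\mathfrak{n}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Nonlocal Fronts of Finite Length: Well-Posedness Through Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider closed planar curves that move by curvature, normal growth and nonlocal interaction. For kernels with at most a logarithmic singularity, every initial system of finite length generates a unique solution. This solution passes through curvature singularities, depends continuously on its datum, and exists until the total length becomes infinite. We also show that the length can become infinite in finite time for smooth, compactly supported kernels, and that uniqueness can fail for every integrable power singularity.
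\end{abstract}
\maketitle

\section{Introduction}

We consider a system $\Gamma=(\ga_1,\ldots,\ga_m)$ of closed planar curves whose normal velocities obey
\begin{equation}\label{eq:dyn}
\langle\partial_t\ga_i,\nrml_i\rangle=\kappa_i+c_i+f_i,\qquad
f_i(x,t):=\sum_{j=1}^m\int_{\T}g_{ij}\left(\tfrac12|\ga_i(x,t)-\ga_j(y,t)|^2\right)|\dot\ga_j(y,t)|\,\rd y .
\end{equation}
Here $\kappa_i$ is the signed curvature, $c_i\in\R$ is a growth rate and the $g_{ij}$ are interaction kernels. The curves may cross themselves and one another. This model describes arrested fronts in bacterial colonies \cite{MvB}, and its kernels have recently been fitted to experiments \cite{Murri}.

Its analytical theory is due to von Brecht, McCalla and Kim \cite{vBMK}. Their main theorem gives a local solution for $H^2$ immersions, and uniqueness when the datum lies in $H^3$. For their regular kernels, which may have a logarithmic singularity, no embeddedness is needed and the solution continues until it loses $H^2$ regularity. They also describe how growth alone can turn a smooth embedded curve into one with a collapsing loop, at which point their theory stops. Bene\v{s}, Kol\'a\v{r} and \v{S}ev\v{c}ovi\v{c} \cite{BKS} give a related local theory for interacting space curves in H\"older classes.

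More is known without the interaction. Angenent \cite{An} treats local parabolic equations for curves with rough data. Curve shortening flow can be continued past singularities \cite{An,AG,De}, and Lauer \cite{La} proves that it has a unique solution from any Jordan curve of finite length. Liu and Tonegawa \cite{LT} construct Brakke flows from rectifiable sets under a prescribed ambient forcing. We know of no earlier uniqueness theorem for \eqref{eq:dyn} that covers singularities or data that are merely of finite length.

We prove the following.
\begin{enumerate}[\rm i)]
\item For a class of kernels containing all regular kernels of \cite{vBMK}, \emph{every} system of closed curves of finite length generates a \emph{unique} solution. It is classical outside a closed set of times of zero $\frac12$-dimensional Hausdorff measure, and it ends only if its length tends to infinity. Solutions with common bounds depend H\"older continuously on their data, and Lipschitz continuously for Lipschitz kernels such as Gaussians (theorem \ref{thm:main}).
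\item For the abstract forcings of \cite{vBMK}, which include more singular kernels acting on embedded or disjoint curves, uniqueness holds for $H^2$ data (theorem \ref{thm:H2}).
\item The logarithm in i) cannot be replaced by any power $|z|^{-\alpha}$ with $0<\alpha<1$ (proposition \ref{prop:nonunique}).
\item Unconditional global existence is false. For suitable smooth, compactly supported kernels, a system of disjoint circles attains infinite length in finite time while its curvature stays bounded (theorem \ref{thm:blowup}).
\end{enumerate}
We do not determine the exact uniqueness threshold between the logarithm and the powers. The example in iv) uses many curves and specially designed kernels, and we do not decide whether repulsive Gaussian kernels allow such a blow-up.

We compare curves by the least area swept out by a homotopy between them. That curve shortening flow contracts such areas was used by Perelman \cite{Pe} and by Zhang, Olson, Khan and Angenent \cite{ZOKA}. A forcing destroys the contraction and produces a growth rate proportional to $\|\kappa\|_{L^\infty}$. Our main observation is that the length controls the time integral of this rate, even across singularities. The proof adapts the Navier--Stokes estimate of Foias, Guillop\'e and Temam \cite{FGT}, and we carry it out on the ramps of Altschuler and Grayson \cite{AG}. Logarithmic kernels are then borderline, and we reach them because length does not concentrate at points.

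Section \ref{sec:prelim} introduces the distance, and section \ref{sec:rep} defines solutions and their ramp approximations. Section \ref{sec:nonlocal} estimates the forcing, section \ref{sec:wp} proves well-posedness, and section \ref{sec:examples} gives the two counterexamples. The appendix proves two lemmas about the distance.

\section{Preliminary Material}\label{sec:prelim}

Write $\T=\R/2\pi\Z$, $[m]=\{1,\ldots,m\}$ and $(a,b)^\perp=(b,-a)$. A dot on a curve denotes $\partial_x$, and a subscript $s$ denotes the arclength derivative. An immersion has tangent $\tau$, normal $\nrml=\tau^\perp$ and curvature defined by $\tau_s=\kappa\nrml$. A counterclockwise circle therefore has outward normal and negative curvature.

A \emph{loop} is a Lipschitz map $\ga:\T\to\R^2$; every closed curve of finite length has such a parametrization. A \emph{system} is an $m$-tuple of loops. We let $\nu_i$ denote the image of $|\dot\ga_i|\,\rd x$ under $\ga_i$, and put $\nu=\sum_i\nu_i$ and $\ell(\Gamma)=\nu(\R^2)$. The measure $\nu$ has no atoms, since $\dot\ga_i=0$ almost everywhere on each level set of $\ga_i$. Integrals $\int\cdot\,\rd s$ and norms $\|\cdot\|_p$ without an index $i$ extend over all components.

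Our standing hypothesis on the kernels is
\begin{enumerate}
\item[K)] Each $g=g_{ij}$ is locally Lipschitz on $(0,\infty)$ and bounded on $[1,\infty)$, and $r\,g'(r)$ is essentially bounded.
\end{enumerate}
The hypotheses H0), H1) of \cite{vBMK} imply K). We need neither decay nor a second derivative. We call the kernels \emph{Lipschitz} if $\sqrt r\,g'(r)$ is essentially bounded as well. Constants $C$ may depend on $m$, the $c_i$, the kernels and an upper bound for the length.

\subsection*{The Area Distance:} For two loops set
$$
d(\ga,\tilde\ga):=\inf_H\int_0^1\!\int_{\T}|\partial_\lambda H\wedge\partial_xH|\,\rd x\,\rd\lambda,
$$
where $H:\T\times[0,1]\to\R^2$ ranges over Lipschitz homotopies from $\ga$ to $\tilde\ga$. For systems we sum over the components. This is a pseudometric. It vanishes between constant loops, and it ignores orientation-preserving reparametrizations and retraced arcs. Linear interpolation gives
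\begin{equation}\label{eq:dsup}
d(\ga,\tilde\ga)\le\|\ga-\tilde\ga\|_{\infty}\max\{\ell(\ga),\ell(\tilde\ga)\}.
\end{equation}
The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:short}
For smooth loops $\ga,\tilde\ga$, the infimum defining $d$ may be taken over homotopies that are smooth in $x$, piecewise smooth in $\lambda$, and consist of loops of length at most $\max\{\ell(\ga),\ell(\tilde\ga)\}$.
\end{lemma}

\begin{lemma}\label{lem:sep}
Let $\ga$ be a $C^1$ immersion, and let $\tilde\ga$ be a $C^1$ immersion or a constant. If $d(\ga,\tilde\ga)=0$, then $\tilde\ga$ is an orientation-preserving reparametrization of $\ga$.
\end{lemma}

\section{Formulations of the Dynamic}\label{sec:rep}

\noindent\textbf{The Weak Formulation:} We call a family $\Gamma(t)$ \emph{strong} on an open interval $I$ if each component is of one of two kinds. Either it is a fixed point, which represents an extinct curve, or it is a family of immersions
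$$
\ga_i\in L^\infty_{\rm loc}(I;H^2)\cap H^1_{\rm loc}(I;L^2)\cap C(I;C^1)
$$
that satisfies \eqref{eq:dyn} almost everywhere. A family of systems is a \emph{solution} on $[0,T]$ if it has the following properties.
\begin{enumerate}[\rm S1)]
\item It is strong on each component of an open set $\cR\subset(0,T)$ of full measure, and $\int_0^T\!\int\kappa^2\,\rd s\,\rd t<\infty$.
\item There is a $b\in L^1(0,T)$ with $d(\Gamma(t),\Gamma(t'))\le\int_t^{t'}b$ for all $0\le t<t'\le T$.
\item Its length is bounded, and $\sup_{t,y}\nu_t(B(y,r))\le\omega(r)$ for a function $\omega$ with $\omega(0+)=0$.
\end{enumerate}
We call the times in $\cR$ \emph{regular}. The solution has \emph{bounds} $(\Lambda,\omega)$ if $\Lambda$ bounds both its length and the integral in S1). A solution on $[0,T_*)$ is a solution on $[0,T]$ for each $T<T_*$. Two solutions can be concatenated whenever their values at the junction are at distance zero. Lemma \ref{lem:classical} shows that the definition includes all $d$-continuous, piecewise strong families of bounded length.

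\medskip
\noindent\textbf{The Ramp Formulation:} Fix $0<\veps\le\delta\le1/\re$ and $N\in[1,\infty]$. We first regularize the kernels. Let $\varrho$ be a smooth probability density supported in $[-1,1]$, and for $z\in\R^2$ put
$$
\rho(z):=\sqrt{|z|^2+\delta^2},\qquad p(z):=\log\big(\re+1/\rho(z)\big),\qquad
q_{ij}(z):=\int g_{ij}\left(\tfrac12\rho^2(z)\,\re^{\delta\theta}\right)\varrho(\theta)\,\rd\theta .
$$
These functions are smooth and radial. By K), the function $\theta\mapsto g_{ij}(\re^\theta)$ is Lipschitz, and therefore
\begin{equation}\label{eq:kernel}
|q_{ij}|\le Cp,\qquad|\nabla q_{ij}|+|\nabla p|\le C\frac{|z|}{\rho^2},\qquad
\left|q_{ij}(z)-g_{ij}\left(\tfrac12|z|^2\right)\right|\le C\sqrt\delta\,\big(1+|z|^{-1/2}\big).
\end{equation}
For Lipschitz kernels we also have $|q_{ij}|+|\nabla q_{ij}|\le C$.

A smooth loop $\ga_i$, immersed or not, lifts to the \emph{ramp} $X_i(x):=(\ga_i(x),\veps x)$ in $\R^3$. When we deal with ramps, $s$ is arclength in $\R^3$ and integrals extend over one period. The measure $\nu_i$ is then the image of $\rd s$ in $\R^2$, and $\ell$ is the total mass of $\nu$. We write $\tau=X_s$, $\kk=\tau_s$ and $u=\tau_3>0$, so that $\int u\,\rd s=2\pi\veps$ on each ramp. A bar denotes the horizontal part of a vector, and $J\xi:=(\bar\xi^\perp,0)$. Functions on $\R^2$ are extended to $\R^3$ independently of the height.

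Choose a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Define the fields
$$
P:=p*\nu,\qquad U_i:=c_i+\sum_jq_{ij}*\nu_j,\qquad F_i:=\chi(P/N)\,U_i,
$$
where $F_i=U_i$ if $N=\infty$. The \emph{ramp flow} $S_t$ is the solution operator, on smooth systems, of
\begin{equation}\label{eq:ramp}
\partial_t\ga_i=\frac{\ddot\ga_i}{\veps^2+|\dot\ga_i|^2}+F_i(\ga_i)\frac{\dot\ga_i^\perp}{(\veps^2+|\dot\ga_i|^2)^{1/2}} .
\end{equation}
This system is autonomous and strictly parabolic, and its last term is a smooth map from $C^{1,\alpha}$ to $C^{0,\alpha}$. Standard quasilinear theory gives unique smooth local solutions that depend smoothly on parameters in the data. They continue for as long as their $C^2$ norms stay bounded.

After a tangential reparametrization, which we make in all computations, \eqref{eq:ramp} reads
$$
\partial_tX=V:=\kk+FJ\tau .
$$
We drop the index $i$ when no confusion can result. Since $J$ is antisymmetric, $V$ is normal. Put $a:=\langle\kk,V\rangle\ge-F^2/4$ and $\cL:=\partial_t-\partial_s^2$, and let $D$ denote the normal part of $\partial_s$. Then $\partial_t\,\rd s=-a\,\rd s$, so that $\tau_t=V_s+a\tau$ and $\kk_t=V_{ss}+a_s\tau+2a\kk$. Using $\kk_s=D\kk-|\kk|^2\tau$ we obtain
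\begin{equation}\label{eq:kevol}
\cL u=au,\qquad
\tfrac12\cL|\kk|^2=-|D\kk|^2+F\langle\kk,JD\kk\rangle+a|\kk|^2+F_{ss}\langle\kk,J\tau\rangle .
\end{equation}

Now let $X(x,t,\lambda)$ be a smooth family of ramp flows. By a \emph{variation} we mean the normal part $w$ of $\partial X=w+\beta\tau$, where $\partial$ is a constant linear combination of $\partial_\lambda$ and $\partial_t$. It does not depend on the parametrization. We have $\partial\tau=Dw+\beta\kk$, and the normal part of $\partial\kk$ is $D^2w+\langle w,\kk\rangle\kk+\beta D\kk$. The terms containing $\beta$ therefore cancel in the normal part of the identity $\partial_t\partial X=\partial V$, and we find
\begin{equation}\label{eq:wevol}
\tfrac12\cL|w|^2=-|Dw|^2+F\langle w,JDw\rangle+\langle w,\kk\rangle^2+\big(\langle\nabla F,w\rangle+F'\big)\langle w,J\tau\rangle .
\end{equation}
Here a prime denotes $\partial$ applied to a field at a fixed point of the plane. For $q=p$ or $q=q_{ij}$, the first variation formula gives
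\begin{equation}\label{eq:firstvar}
(q*\nu_j)'(y)=-\int_{X_j}\Big(\langle\nabla q(y-\ga_j),\bar w\rangle+q(y-\ga_j)\langle\kk,w\rangle\Big)\rd s .
\end{equation}

Finally, let $w$ be any normal field, $\eta>0$ and $h:=(|w|^2+\eta^2)^{1/2}$. The part of $Dw$ parallel to $w$ bounds $|h_s|$, and only the remaining part contributes to $\langle w,JDw\rangle$. Hence
\begin{equation}\label{eq:kato}
h\,\cL h=\tfrac12\cL|w|^2+h_s^2\qquad\text{and}\qquad h_s^2-|Dw|^2+F\langle w,JDw\rangle\le\tfrac14F^2|w|^2 .
\end{equation}

\section{Nonlocal Forcings}\label{sec:Nonlocal}\label{sec:nonlocal}

We estimate the forcing in terms of the bending energy
$$
E:=1+\int|\kk|^2\,\rd s .
$$
No constant $C$ below depends on $\veps$, $\delta$ or $N$. The first lemma is the familiar bound for density in terms of total curvature, which also underlies the length estimate of \cite{LT}.

\begin{lemma}\label{lem:density}
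For a system of ramps and any $y\in\R^2$,
$$
\nu(B(y,r))\le CE^{1/2}r\quad(r\ge\veps),\qquad\rho^{-1/2}*\nu\le CE^{1/4},\qquad\rho^{-1}*\nu\le CE^{1/2}\log(1/\delta).
$$
The first two bounds also hold, with $\veps=\delta=0$, for planar systems of $H^2$ immersions and points.
\end{lemma}
\begin{proof}
The field $Y(z):=z\min\{1,r/|z|\}$ is Lipschitz and monotone. Thus $\langle\partial_sY(\ga-y),\bar\tau\rangle$ is non-negative, and it equals $|\bar\tau|^2$ inside the ball. Its integral is at most $r\int|\kk|\,\rd s$, by integration by parts. Since $1\le|\bar\tau|^2+u$, we get $\nu(B(y,r))\le r\int|\kk|\,\rd s+2\pi m\veps$, which proves the first bound. Because $\rho\ge\delta\ge\veps$, the set $\{\rho(\cdot-y)<r\}$ has measure at most $C\min\{E^{1/2}r,1\}$ for every $r>0$, and it is empty for $r\le\delta$. Integrating against $r^{-3/2}\,\rd r$ and $r^{-2}\,\rd r$ gives the other two bounds.
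\end{proof}

\begin{lemma}\label{lem:force}
For a system of ramps, $|F_i|\le CE^{1/4}$ and $|\nabla F_i|\le CE$ on $\R^2$.
\end{lemma}
\begin{proof}
The first bound follows from $p\le p^2\le C(1+\rho^{-1/2})$ and lemma \ref{lem:density}. Note also that
\begin{equation}\label{eq:cut}
|U_i|\le C(1+P)\le CN\qquad\text{on}\qquad\{P\le2N\}.
\end{equation}
It therefore suffices to bound $\int\nabla q(z)\,\rd s$ on one ramp, where $z=\ga_j-y$ and $q$ is $p$ or $q_{ij}$. Decompose
$$
\nabla q=\langle\nabla q,\bar\tau\rangle\bar\tau+u^2\nabla q+\langle\nabla q,\bar\tau^\perp\rangle\bar\tau^\perp .
$$
The first term integrates to $-\int q\,\bar\kk\,\rd s$, which is at most $CE^{1/2}(p^2*\nu)^{1/2}\le CE$ in size. The second contributes at most $C\veps/\delta\le C$.

For the third we use the fact that total curvature controls the length of a radial projection (compare \cite{EWW}). Translate one period of the ramp to an arc $X$ with horizontal part $z$ and height in $[\delta,\delta+2\pi\veps]$, so that $0<|X|\le C\rho$. Let $\alpha\in[0,\pi]$ be the angle between $X$ and $\tau$. Since $q$ is radial, \eqref{eq:kernel} gives
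$$
|\langle\nabla q,\bar\tau^\perp\rangle|\le C\frac{|z\wedge\bar\tau|}{\rho^2}\le C\frac{\sin\alpha}{|X|}.
$$
Differentiating $\cos\alpha=\langle X,\tau\rangle/|X|$ shows that $\alpha_s\le|\kk|-\sin\alpha/|X|$ almost everywhere. The third term thus contributes at most $C(\pi+\int|\kk|\,\rd s)\le CE$.
\end{proof}

The cut-off $\chi$ serves to make the next estimate hold for all ramps, however concentrated their length may be.

\begin{lemma}\label{lem:variation}
If $N<\infty$, then every variation obeys
$$
\sum_i\int|F_i'|\,\rd\nu_i\le C\Big(E^{1/2}\log(1/\delta)+N\|\kk\|_\infty\Big)\|w\|_1 .
$$
For Lipschitz kernels and $N=\infty$, the left side is at most $C(1+\|\kk\|_\infty)\|w\|_1$.
\end{lemma}
\begin{proof}
The Lipschitz case is immediate from \eqref{eq:firstvar}. In the other case let $G:=\{P\le2N\}$. By \eqref{eq:firstvar} and \eqref{eq:cut},
$$
|F_i'(y)|\le C\,\mathbf 1_G(y)\int\Big(\rho^{-1}(y-\ga)+p(y-\ga)\|\kk\|_\infty\Big)|w|\,\rd s .
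$$
By Fubini's theorem and lemma \ref{lem:density}, it remains to show that $\int_Gp(y-z)\,\rd\nu(y)\le12N$ for every $z$. This is Ugaheri's maximum principle \cite{Ug}, whose proof we recall. Cover the plane by six closed sectors of angle $\pi/3$ with vertex $z$. In each sector that meets $G$, choose a point $y_*$ of $G$ nearest to $z$. Every $y\in G$ in that sector has $|y-y_*|\le|y-z|$. As $p$ is radially decreasing, the sector contributes at most $P(y_*)\le2N$.
\end{proof}

We can now relate our solutions to classical ones.

\begin{lemma}\label{lem:classical}
A strong family is classical: its non-extinct components are locally graphs of class $C^{2,1}$ that solve \eqref{eq:dyn} pointwise. A $d$-continuous family on $[0,T]$ that has bounded length and is strong away from finitely many times is a solution.
\end{lemma}
\begin{proof}
By interpolation, a strong family is locally H\"older continuous in time with values in $C^{1,1/4}$. Let $f_i^\delta$ be the force computed with the kernels $q_{ij}$. Its local space-time H\"older norm is $O(1/\delta)$, while \eqref{eq:kernel} and lemma \ref{lem:density} give
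\begin{equation}\label{eq:ferr}
|f_i|\le CE^{1/4},\qquad|f_i-f_i^\delta|\le C\sqrt\delta\,E^{1/4}.
\end{equation}
Hence $f_i$ is H\"older continuous. Each local graph then solves a linear parabolic equation with H\"older coefficients and source, and Schauder theory gives the first claim.

For the second, let $v=\kappa+c+f$, so that $\int v^2\,\rd s\le CE$. Mollification justifies the relations
$$
\frac{\rd}{\rd t}\int\zeta\,\rd\nu_t=\int\big(\langle\nabla\zeta,\nrml\rangle-\zeta\kappa\big)v\,\rd s,\qquad d(\Gamma(t),\Gamma(t'))\le\int_t^{t'}\|v\|_1
$$
on each interval where the family is strong. The choice $\zeta=1$ gives $\ell'+E/2\le C$, which proves S1). Property S2) follows by continuity. Next let $\zeta$ be a cut-off between $B(y,r)$ and $B(y,2r)$. For small $r$, every non-exceptional $t$ lies in an interval $I$ of length $r^2$ on which the family is strong. Comparing $\int\zeta\,\rd\nu_t$ with its average over $I$ yields
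$$
\nu_t(B(y,r))\le C\int_I\big(E+r^{-1}E^{1/2}\big)\le C\int_IE+C\Big(\int_IE\Big)^{1/2}.
$$
This tends to zero uniformly. The finitely many remaining measures have no atoms, so S3) holds.
\end{proof}

\section{Well-Posedness Through Singularities}\label{sec:wp}

Two estimates for the ramp flow drive the argument. In the first, the step from $E$ to $\|\kk\|_\infty$ follows the method of \cite{FGT}.

\begin{proposition}\label{prop:apriori}
For each $\Lambda$ there is a $T_0\in(0,1]$, independent of $\veps,\delta,N$, such that the ramp flow of any smooth system of length at most $2\Lambda$ exists on $[0,T_0]$. On this interval
$$
\ell\le C,\qquad E'\le CE^3,\qquad\int_0^{T_0}\big(E+\|\kk\|_\infty\big)\,\rd t\le C .
$$
\end{proposition}
\begin{proof}
The ramps initially have length at most $2\Lambda+2\pi m$. For as long as $\ell\le2\Lambda+2\pi m+1$, lemma \ref{lem:force} gives
$$
\ell'=-\int a\,\rd s\le-\tfrac12(E-1)+CE^{1/2}\le-\tfrac14E+C .
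$$
This determines $T_0$, and it bounds $\ell$ and $\int E\,\rd t$ up to time $T_0$ while the flow exists.

To see that the flow reaches $T_0$, fix $\veps$ and $\delta$. The fields $F,\nabla F,\nabla^2F$ are bounded. The maximum principle then bounds $|\ga|$, and it bounds $u$ from below because $\cL u\ge-F^2u/4$. We have $|F_{ss}|\le|\nabla^2F|+|\nabla F||\kk|$. By \eqref{eq:kevol} and \eqref{eq:kato}, the quotient $h=|\kk|/u$ obeys
$$
\cL h\le2\frac{u_s}{u}h_s+\big(\tfrac14F^2+|\nabla F|\big)h+\frac{|\nabla^2F|}{u}
$$
wherever it is positive. So $|\kk|$ stays bounded, and with it the $C^2$ norm of the solution of \eqref{eq:ramp}.

For the uniform estimates let $\mathcal D:=\int|\kk_s|^2\,\rd s=\int(|D\kk|^2+|\kk|^4)\,\rd s$. Each coordinate of $\kk=\tau_s$ has mean zero on each ramp, and so vanishes somewhere. Therefore
\begin{equation}\label{eq:agmon}
\|\kk\|_\infty^2\le2E^{1/2}\mathcal D^{1/2}.
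\end{equation}
Integrate \eqref{eq:kevol}, and use $\langle\kk,J\tau\rangle_s=\langle D\kk,J\tau\rangle$ to remove one derivative from $F_{ss}$. Young's inequality, lemma \ref{lem:force} and \eqref{eq:agmon} give
$$
E'\le-\mathcal D+C\int\big(|\kk|^4+F^2|\kk|^2+|\nabla F|^2\big)\,\rd s\le-\tfrac12\mathcal D+CE^3 .
$$
Dividing by $E^2$ and integrating shows that $\int_0^{T_0}\mathcal D/E^2\le2+C\int_0^{T_0}E\le C$, whatever the value of $E(0)$. Finally, \eqref{eq:agmon} implies
$$
\|\kk\|_\infty\le\sqrt2\,E^{3/4}(\mathcal D/E^2)^{1/4}\le\sqrt2\,(E+\mathcal D/E^2).\qedhere
$$
\end{proof}

\begin{proposition}\label{prop:linear}
Let $T\le T_0$. Every variation of the flows in proposition \ref{prop:apriori} obeys
$$
\|w(t')\|_1\le Q\,\|w(t)\|_1\quad(0\le t\le t'\le T),\qquad Q:=\exp\big(CN+C\sqrt T\log(1/\delta)\big).
$$
For Lipschitz kernels and $N=\infty$, the same holds with $Q:=C$.
\end{proposition}
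\begin{proof}
With $h=(|w|^2+\eta^2)^{1/2}$, the relations \eqref{eq:wevol} and \eqref{eq:kato} give
$$
\cL h\le\big(|\kk|^2+\tfrac14F^2+|\nabla F|\big)h+|F'| .
$$
Now $\frac{\rd}{\rd t}\int h\,\rd s=\int(\cL h-ah)\,\rd s$ and $|\kk|^2-a\le|F||\kk|$, so the quadratic curvature term cancels. We have $|F|\le CN$ by \eqref{eq:cut}. Let $\eta\to0$ and apply lemmas \ref{lem:force} and \ref{lem:variation} to obtain
$$
\frac{\rd}{\rd t}\|w\|_1\le C\Big(E+N\|\kk\|_\infty+E^{1/2}\log(1/\delta)\Big)\|w\|_1 .
$$
In the Lipschitz case $|F|\le C$, and the coefficient becomes $C(E+\|\kk\|_\infty)$. Gronwall's inequality and proposition \ref{prop:apriori} finish the proof.
\end{proof}

A path of ramps with normal velocity $w$ sweeps out area at the rate $\|w\|_1$, and projection to the plane does not increase area. This has three consequences for smooth systems of length at most $\Lambda$ and times $0\le t\le t'\le T$:
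\begin{align}
\limsup_{\veps\to0}d(S_t\Gamma,S_t\tilde\Gamma)&\le Q\,d(\Gamma,\tilde\Gamma),\label{eq:A}\\
d(S_t\Gamma,S_{t'}\Gamma)&\le CQ\int_t^{t'}\theta^{-1/2}\,\rd\theta,\label{eq:B}\\
d\big(S_{T-t}\Gamma(t),S_{T-t'}\Gamma(t')\big)&\le Q\int_t^{t'}\|\mathcal E(\theta)\|_1\,\rd\theta.\label{eq:C}
\end{align}
In \eqref{eq:C}, $\Gamma(\theta)$ is any smooth family, and its \emph{residual} $\mathcal E$ is the normal velocity of its lift minus $V$.

To prove \eqref{eq:A}, evolve the homotopies $H$ from lemma \ref{lem:short}. Their total length is at most $2\Lambda$, and their lifts have area element at most $|\partial_\lambda H\wedge\partial_xH|+\veps|\partial_\lambda H|$. For \eqref{eq:B}, note that $V$ is itself a variation and that $\int_0^\theta\|V\|_1\le C\int_0^\theta E^{1/2}\le C\sqrt\theta$. Averaging proposition \ref{prop:linear} over the earlier time gives $\|V(\theta)\|_1\le CQ\theta^{-1/2}$. For \eqref{eq:C}, apply proposition \ref{prop:linear} to the family $S_t\Gamma(\lambda)$ with $\partial=\partial_\lambda-\partial_t$. This variation equals $\mathcal E(\lambda)$ at $t=0$.

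\subsection*{Existence} Let $\ell(\Gamma_0)\le\Lambda$. Mollify $\Gamma_0$ to obtain smooth systems that converge to it in $W^{1,1}$, and let $\Gamma^n(t)$ be their ramp flows on $[0,T_0]$ with $\veps=\delta=1/n$ and $N=\infty$. Since $\int\|F\|_\infty\,\rd t\le C$, the maximum principle keeps all these curves in one bounded set. We pass to subsequences freely.

We locate the regular times by Leray's argument \cite{Le}. The functions $y_n:=E_n^{-2}\in(0,1]$ obey $y_n'\ge-C_1$. The lengths $\ell_i^n$ of the individual ramps are bounded and obey $(\ell_i^n)'\le CE_n^{1/2}$. By Helly's theorem we may assume that all these functions converge at every time. Write $y=\lim y_n$, so that $y^{-1/2}\in L^1$ by Fatou's lemma, and define
$$
\cR:=(0,T_0)\cap\bigcup_\theta\Big(\theta,\ \theta+\frac{y(\theta)}{2C_1}\Big).
$$
On each compact subset of $\cR$, the $E_n$ are uniformly bounded for large $n$. If $t\in(0,T_0)\setminus\cR$, then $y(\theta)\le2C_1(t-\theta)$ for all $\theta<t$, and so $\int_{t-r}^ty^{-1/2}\ge\sqrt r/C$ for $r<t$. Such times form a null set by Lebesgue's differentiation theorem. The Vitali covering lemma bounds their $\mathcal H^{1/2}$ measure by $C\int_Oy^{-1/2}$ for every open set $O$ containing them. Hence $\mathcal H^{1/2}([0,T_0]\setminus\cR)=0$.

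Fix a compact interval $I\subset\cR$. If $\ell_i^nE_n\le1/4$ at some time, then $\tau$ oscillates by at most $1/2$ along that ramp. Since $\bar\tau$ has mean zero, it follows that $u\ge1/2$ and $\ell_i^n\le4\pi/n$. By continuity in time, either $\ell_i^n\to0$ uniformly on $I$, or $\ell_i^n$ is bounded below on $I$ for large $n$. The same alternative holds throughout the component of $\cR$ containing $I$. In the first case we let $\ga_i$ be a fixed point on that component.

In the second case, parametrize the ramp with constant speed from a base point that moves normally. Its velocity is then $V+\beta\tau$ with $|\beta|\le2\int|a|\,\rd s$. The horizontal parts are therefore bounded in $L^\infty(I;H^2)\cap H^1(I;L^2)$. A diagonal subsequence converges weakly in these spaces and strongly in $C(I;C^1)$, for every such $I$. The limit $\ga_i$ is an immersion, because $\int u\,\rd s\to0$. The fields $F_i$ converge uniformly to the unregularized field of the limit. Indeed, the kernels converge uniformly on $\{|z|\ge r\}$, and for $\delta\le r\le1$ the region $\{|z|<r\}$ contributes at most $Cr^{1/4}E_n^{1/4}$ by lemma \ref{lem:density}. Taking the inner product of the equation with $J\tau$ and passing to the limit gives \eqref{eq:dyn}. Together with lower semicontinuity of $\int E\,\rd t$, this proves S1).

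The functions $\|V^n\|_1$ are bounded in $L^2(0,T_0)$; let $b$ be a weak limit. The $\Gamma^n$ are thus equicontinuous with respect to $d$. They converge on the dense set $\cR$ by \eqref{eq:dsup}, so they are $d$-Cauchy at every time. Put $\Gamma(0)=\Gamma_0$. At each other $t\notin\cR$, let $\Gamma(t)$ be a subsequential uniform limit of the horizontal parts of the constant speed parametrizations. Then $d(\Gamma^n(t),\Gamma(t))\to0$ for all $t$, and S2) holds with this $b$.

For S3) we use Huisken's computation \cite{Hu}. Fix $z_0\in\R^2$, $t_0\le T_0$ and $r\le1$. Put $\theta=t_0+r^2-t$ and $\Psi=\theta^{-1/2}\exp(-|z-z_0|^2/4\theta)$, and let $\xi$ be the normal part of $\nabla\log\Psi$. Direct differentiation gives $\Psi_t+\nabla^2\Psi(\tau,\tau)+\Psi|\xi|^2=\Psi u^2/2\theta$. Adding $\int\Psi_{ss}\,\rd s=0$ to the first variation formula, we obtain
$$
\frac{\rd}{\rd t}\int\Psi\,\rd s=\int\Big(\frac{u^2}{2\theta}-|\kk-\xi|^2+F\langle\xi-\kk,J\tau\rangle\Big)\Psi\,\rd s\le\frac{C}{nr^3}+CE_n^{1/2}\int\Psi\,\rd s .
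$$
Apply Gronwall's inequality and let $n\to\infty$. The length inside an open set is lower semicontinuous, so
$$
\nu_{t_0}(B(z_0,r))\le\frac{Cr}{\sqrt{t_0+r^2}}\int\re^{-\frac{|z-z_0|^2}{4(t_0+r^2)}}\,\rd\nu_0(z)\le C\sqrt r+C\int\re^{-\frac{|z-z_0|^2}{8r}}\,\rd\nu_0(z).
$$
The last step treats $t_0\ge r$ and $t_0<r$ separately. Since $\nu_0$ has no atoms, the right side tends to zero uniformly in $z_0$. Thus $\Gamma$ is a solution on $[0,T_0]$.

\subsection*{Uniqueness} We show that the ramp flow approximates \emph{every} solution.

\begin{proposition}\label{prop:compare}
Let $\Gamma$ be a solution on $[0,T]$, $T\le T_0$, with bounds $(\Lambda,\omega)$. Suppose that $N\ge1+\sup_t\|p*\nu_t\|_\infty$. Then every smooth system $\hat\Gamma$ of length at most $\Lambda$ satisfies
$$
\limsup_{\veps\to0}d\big(S_T\hat\Gamma,\Gamma(T)\big)\le Q\Big(d\big(\hat\Gamma,\Gamma(0)\big)+C\sqrt\delta\Big).
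$$
\end{proposition}
\begin{proof}
Choose finitely many disjoint intervals $[t_j,t_j']\subset\cR$, $1\le j\le k$, in increasing order. Put $t_0'=0$ and $t_{k+1}=T$, and let $G$ be the union of the gaps $[t_j',t_{j+1}]$, $0\le j\le k$. On each $[t_j,t_j']$ let $\Gamma^\sigma$ be a space-time mollification of $\Gamma$ at scale $\sigma$. Let $\Gamma^\sigma(T)$ be a spatial mollification of $\Gamma(T)$, and set $\Gamma^\sigma(0)=\hat\Gamma$. All these systems have length at most $\Lambda$. We follow $Y(t):=S_{T-t}\Gamma^\sigma(t)$ from $Y(0)=S_T\hat\Gamma$ to $Y(T)=\Gamma^\sigma(T)$.

On $[t_j,t_j']$ the mollifications converge in $L^2(H^2)\cap H^1(L^2)\cap C(C^1)$. For small $\sigma$ and $\veps$ their lifts have $P\le N$, so the cut-off is inactive. A fixed point lifts to a vertical line, whose residual is zero. Let $\veps\to0$ and then $\sigma\to0$. Since $\Gamma$ solves \eqref{eq:dyn}, the estimates \eqref{eq:C} and \eqref{eq:ferr} give
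$$
\limsup d\big(Y(t_j),Y(t_j')\big)\le Q\int_{t_j}^{t_j'}\|f-f^\delta\|_1\,\rd t\le CQ\sqrt\delta\int_{t_j}^{t_j'}E^{1/4}\,\rd t .
$$
Across a gap we insert the system $S_{T-t_{j+1}}\Gamma^\sigma(t_j')$. By \eqref{eq:A}, \eqref{eq:B} and S2), in the same limit,
$$
\limsup d\big(Y(t_j'),Y(t_{j+1})\big)\le Q\int_{t_j'}^{t_{j+1}}\big(C(T-t)^{-1/2}+b(t)\big)\,\rd t,
$$
with the additional term $Q\,d(\hat\Gamma,\Gamma(0))$ when $j=0$. Sum these estimates. The measure of $G$ can be made arbitrarily small, and the claim follows.
\end{proof}

We now have all the ingredients of our main result.

\begin{theorem}[Well-Posedness Through Singularities]\label{thm:main}
Assume {\rm K)}, and let $\Gamma_0$ be any system of closed curves of finite length.
\begin{enumerate}[\rm i)]
\item There is a solution with $\Gamma(0)=\Gamma_0$ on an interval $[0,T_*)$, where $T_*$ has a positive lower bound that depends on $\Gamma_0$ only through its length. It is classical outside a relatively closed set of times of zero $\mathcal H^{1/2}$ measure. Either $T_*=\infty$, or $\ell(\Gamma(t))\to\infty$ as $t\uparrow T_*$.
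\item Any two solutions on $[0,T]$ with bounds $(\Lambda,\omega)$ obey
$$
\sup_{0\le t\le T}d\big(\Gamma(t),\tilde\Gamma(t)\big)\le C_*\,d\big(\Gamma(0),\tilde\Gamma(0)\big)^\alpha ,
$$
where $C_*=C_*(\Lambda,\omega,T)$ and $\alpha=\alpha(\Lambda,T)>0$. For Lipschitz kernels $\alpha=1$, and $C_*$ does not depend on $\omega$.
\item The solution is unique. Two solutions with the same datum are at distance zero at all times. At a time that is regular for both, they have the same extinct components, and their other components agree up to orientation-preserving reparametrization.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with ii). For every $r>0$, both solutions satisfy
$$
p*\nu_t\le\omega(r)\log(\re+1/\delta)+\Lambda\log(\re+1/r).
$$
Let $N$ be one plus the right side. Choose $r$ so small, and then $T_1=T_1(\Lambda)\le T_0$ so small, that the constant of proposition \ref{prop:linear} obeys $Q\le C_*\delta^{-1/4}$ on $[0,T_1]$ for all $\delta\le1/\re$. Apply proposition \ref{prop:compare} to both solutions with the same $\hat\Gamma$, and let $\hat\Gamma$ run through mollifications of $\Gamma(0)$. Writing $d_0$ for the initial distance, we obtain
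$$
d\big(\Gamma(t),\tilde\Gamma(t)\big)\le C_*\delta^{-1/4}\big(d_0+\sqrt\delta\big)\qquad(t\le T_1).
$$
Note that $d_0\le2\Lambda^2$ by \eqref{eq:dsup}. Taking $\delta=\min\{d_0^2,1/\re\}$, or $\delta\to0$ if $d_0=0$, bounds the left side by $C_*\sqrt{d_0}$. Iteration gives ii) with $\alpha=2^{-\lceil T/T_1\rceil}$. For Lipschitz kernels we take $N=\infty$ and $Q=C$, and let $\delta\to0$. Part iii) follows from ii) and lemma \ref{lem:sep}.

For i), let $T_*$ be the supremum of those $T$ for which there is a solution on $[0,T]$ whose non-regular times are $\mathcal H^{1/2}$-null. We have shown that $T_*\ge T_0$. By iii), pieces of these solutions concatenate to a solution on $[0,T_*)$. It is classical at regular times by lemma \ref{lem:classical}. Suppose $T_*$ is finite and the length stays bounded along a sequence $t_n\uparrow T_*$. The existence argument continues $\Gamma(t_n)$ for a time independent of $n$, which contradicts the definition of $T_*$.
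\end{proof}

By lemma \ref{lem:classical}, every local solution that \cite{vBMK} constructs for regular kernels is an initial piece of this solution. If the kernels vanish, the ramps obey $\ell'\le\frac14\max_ic_i^2\,\ell$. Motion by curvature and constant growth is therefore well-posed for all time.

\subsection*{Abstract Forcings} The main theorem of \cite{vBMK} is stated for shapes $\Phi=(\phi_i)$ and scales $\boldsymbol\veps=(\veps_i)\in(0,\infty)^m$, in a form that also covers more singular kernels before any contact occurs. In this subsection only, we use its notation. Thus $\mu_a$ is the mean of $a$, $P_0a(x)=\int_{-\pi}^x(a-\mu_a)$, and the system is
\begin{equation}\label{eq:shape}
\partial_t\phi_i=\veps_i\big(\ddot\phi_i+P_0(a_i)\dot\phi_i+F_i\dot\phi_i^\perp+\mu_{a_i}\phi_i\big),\qquad\veps_i'=2\veps_i^2\mu_{a_i},\qquad a_i=|\ddot\phi_i|^2+F_i\langle\ddot\phi_i,\dot\phi_i^\perp\rangle .
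\end{equation}
We can remove its $H^3$ hypothesis in this generality as well.

\begin{theorem}\label{thm:H2}
Suppose that, on a ball in $(H^2)^m\times(0,\infty)^m$, the maps $F_i[(\Phi,\boldsymbol\veps)]$ are bounded in $H^1$ and Lipschitz from $(H^1)^m\times\R^m$ to $L^2$. Then \eqref{eq:shape} has at most one mild solution in $C([0,T];(H^2)^m\times(0,\infty)^m)$ that has a given datum and stays in this ball.
\end{theorem}
\begin{proof}
Given two such solutions, put $\xi_i=\phi_i-\tilde\phi_i$ and $Y=\sum_i(\|\xi_i\|_{2}^2+\|\dot\xi_i\|_2^2+|\veps_i-\tilde\veps_i|^2)$. By the equation, $\xi_i\in C^1([0,T];L^2)$. Dropping the index, we have
$$
a-\tilde a=\langle h,\ddot\xi\rangle+\langle\ddot{\tilde\phi},F\dot\phi^\perp-\tilde F\dot{\tilde\phi}^\perp\rangle,\qquad h:=\ddot\phi+\ddot{\tilde\phi}+F\dot\phi^\perp .
$$
The second term has $L^1$ norm at most $CY^{1/2}$. The set $\{h(t)\}$ is compact in $L^2$. For any $\eta>0$, Fourier truncation therefore splits $h(t)$ into a part of $L^2$ norm at most $\eta$ and a part of $C^1$ norm at most $C_\eta$. Integrate the latter by parts and use $\|\dot\xi\|_\infty^2\le2\|\dot\xi\|_2\|\ddot\xi\|_2$. This gives
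$$
\sup_{|x|\le\pi}\Big|\int_{-\pi}^x(a-\tilde a)\Big|\le2\eta\|\ddot\xi\|_2+C_\eta Y^{1/2}.
$$
Subtracting the two equations then yields
$$
\|\partial_t\xi-\veps\ddot\xi\|_2+|\veps'-\tilde\veps'|\le C\eta\|\ddot\xi\|_2+C_\eta Y^{1/2}.
$$
Test with $\xi-\ddot\xi$, and choose $\eta$ small compared with $\min_{i,t}\veps_i(t)$. We obtain $Y'\le CY$, and so $Y\equiv0$.
\end{proof}

\section{Non-Uniqueness and Blow-Up of the Length}\label{sec:examples}

Theorem \ref{thm:main} limits the singularity of the kernels, and it stops when the length diverges. We show that neither restriction can be dropped.

\subsection*{Power Singularities:} Fix $0<\alpha<1$ and $m=2$. Let $g_{21}(r)=-(2r)^{-\alpha/2}$ for $r\le10$, cut off smoothly for larger $r$, and let the other kernels vanish. With $c_1=1$, the counterclockwise unit circle $\ga_1$ is stationary. A concentric counterclockwise circle $\ga_2$ of radius $R\in[1,2]$ feels the force
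$$
f(R)=-\int_{-\pi}^\pi\big((R-1)^2+4R\sin^2(\theta/2)\big)^{-\alpha/2}\,\rd\theta .
$$
This function is continuous, and the integrand decreases in $R$. On $|\theta|\le R-1$ the integrand is at most $2^{-\alpha/2}$ times its value at $R=1$. Hence $f(R)-f(1)\ge c(R-1)^{1-\alpha}$ for some $c>0$. With $c_2=1-f(1)$, the dynamic \eqref{eq:dyn} reduces to
$$
R'=1-R^{-1}+f(R)-f(1).
$$
The right side vanishes at $R=1$, and its reciprocal is integrable on $(1,2)$. Besides $R\equiv1$ there is therefore a strictly increasing solution with $R(0)=1$. This proves the following.

\begin{proposition}\label{prop:nonunique}
For each $0<\alpha<1$ there are kernels with a singularity of order $|z|^{-\alpha}$ for which two coincident circles generate two distinct classical solutions of \eqref{eq:dyn}.
\end{proposition}

\subsection*{A Region with Exponential Growth:} A front that advances around two obstacles gains length exponentially. If its speed is also proportional to its length, it blows up. The difficulty is to make radial kernels produce the obstacles. We do so with an approximate product kernel $\varphi(x)\varphi(y)$, where $x,y\in\R^2$ from now on.

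Call a real linear combination of the functions $\cos\langle e,x\rangle$ and $\sin\langle e,x\rangle$, $|e|=1$, a \emph{wave}. Every wave solves $\Delta\varphi=-\varphi$. The domain in the next lemma comes from the checkerboard construction of \cite{SW,CS}, and the inequality expresses the non-amenability of a free group.

\begin{lemma}\label{lem:domain}
There is a wave $\varphi$ and a bounded component $\Omega$ of $\{\varphi>0\}$ with $\nabla\varphi\ne0$ on $\partial\Omega$. They can be chosen, together with a bounded open $\mathcal U\supset\overline\Omega$, so that $\varphi<0$ on $\overline{\mathcal U}\setminus\overline\Omega$ and
\begin{equation}\label{eq:iso}
A(\ga):=\frac12\int\langle\ga,\nrml\rangle\,\rd s\le C_0\int|\varphi|\,\rd s
\end{equation}
for every smooth immersed loop $\ga$ that is contractible in $\mathcal U$.
\end{lemma}
\begin{proof}
Waves take arbitrary values on any finite set $\{x_j\}$. Indeed, the functions $\theta\mapsto\exp(\mathrm i\langle(\cos\theta,\sin\theta),x_j\rangle)$ are linearly independent, because their analytic continuations have distinct growth rates along a generic vertical line.

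The positive set of the wave $\varphi_0=\sin(x_1/\sqrt2)\sin(x_2/\sqrt2)$ consists of squares that touch at their corners. Choose a finite connected subgraph of their adjacency graph that has two independent cycles. Let $\psi$ be a wave that equals $1$ at the corners representing its edges and $-1$ at all other corners of the chosen squares. For small $\sigma>0$, the wave $\varphi=\varphi_0+\sigma\psi$ has a non-degenerate saddle near each of these corners, with critical value $\pm\sigma+O(\sigma^2)$. By the Morse lemma, the two adjacent squares are joined in the first case and separated in the second. So $\{\varphi>0\}$ has a bounded component $\Omega$ with regular boundary whose fundamental group $\mathsf G$ is free of rank two. Let $\mathcal U$ be $\overline\Omega$ together with a thin collar.

It suffices to find a field $Z$ on the universal cover of $\mathcal U$ with $\operatorname{div}Z=1$ and $|Z|\le C_0|\varphi|$. Stokes' theorem on a lifted null-homotopy then gives $A(\ga)=\int\langle Z,\nrml\rangle\,\rd s$, and \eqref{eq:iso} follows.

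Integrating along the normals to $\partial\Omega$ and cutting off gives a smooth field $Z_0$ on $\overline{\mathcal U}$ that vanishes on $\partial\Omega$ and has $1-\operatorname{div}Z_0\in C_c^\infty(\Omega)$. On a connected surface, every compactly supported smooth function of mean zero is the divergence of a compactly supported field. We may therefore assume that $1-\operatorname{div}Z_0$ is supported in a small disc in $\Omega$. Its lift is then a sum of translates $\varrho_{\mathsf g}$, $\mathsf g\in\mathsf G$.

The preimage of $\Omega$ is connected. So for each of the two generators $\mathsf a$ there is a field, compactly supported in this preimage, with divergence $\varrho_1-\varrho_{\mathsf a}$. Translating these fields attaches a field with divergence $\varrho_{\mathsf g}-\varrho_{\mathsf g'}$ to each oriented edge $\mathsf g\to\mathsf g'$ of the Cayley tree. Root the tree. Let each vertex add one unit to the flux received from its parent, and divide the total equally between two of its children. All fluxes then lie in $[0,1]$, and every vertex has net outflow one. The sum $Z_1$ of the edge fields, weighted by these fluxes, has divergence $\sum_{\mathsf g}\varrho_{\mathsf g}$. It is bounded, since the supports have bounded overlap, and it is supported over a compact subset of $\Omega$. We take $Z=Z_0+Z_1$.
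\end{proof}

Next we realize the product kernel, up to a small error, by means of rigid copies of a single curve.

\begin{lemma}\label{lem:copies}
For each $\sigma>0$ there is a polynomial $K$ with $\|K(x,y)-\varphi(x)\varphi(y)\|_{C^2(\overline{\mathcal U}\times\overline{\mathcal U})}\le\sigma$ and the following property. There are orientation-preserving rigid motions $R_1,\ldots,R_m$ with disjoint images $R_i\overline{\mathcal U}$, and kernels $g_{ij}\in C_c^\infty([0,\infty))$, such that
$$
\sum_{j=1}^mg_{ij}\left(\tfrac12|R_ix-R_jy|^2\right)=K(x,y)\qquad\text{for all}\quad x,y\in\overline{\mathcal U},\ i\in[m].
$$
\end{lemma}
\begin{proof}
Let $\mathcal V_n$ be the span of the polynomials $|x-Ry|^{2k}$ with $0\le k\le n$ and $R\in SE(2)$. It is finite-dimensional, hence closed, and it is invariant under rigid motions of $x$. For a unit vector $e$ we have $\langle e,z\rangle=\lim_{r\to\infty}(r^2-|z-re|^2)/2r$. So $\mathcal V_n$ contains $\langle e,x-Ry\rangle^k$ for $k\le n$. In particular, it contains $(\langle e,x\rangle+\langle e',y\rangle)^k$ for all unit vectors $e,e'$. The product $\varphi(x)\varphi(y)$ is a finite combination of sines and cosines of such linear forms. We may thus take for $K\in\mathcal V_n$ a Taylor polynomial of high degree $n$.

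Choose a basis $|x-R_jy|^{2k_j}$, $j\in[m]$, of $\mathcal V_n$. With the $k_j$ fixed, being a basis is the non-vanishing of a real analytic determinant on the connected manifold $SE(2)^m$. It therefore holds on a dense set, and we may take the sets $R_j\overline{\mathcal U}$ disjoint. Expand $K(R_i^{-1}x,y)=\sum_j\alpha_{ij}|x-R_jy|^{2k_j}$. Then let $g_{ij}(r)=\alpha_{ij}(2r)^{k_j}$, cut off beyond the distances that occur.
\end{proof}

\begin{theorem}[Blow-Up of the Length]\label{thm:blowup}
There exist $m\in\mathbb N$, kernels $g_{ij}\in C_c^\infty([0,\infty))$ and $m$ disjoint circles for which the solution of \eqref{eq:dyn} with $c_i=0$ has $T_*<\infty$. On $[0,T_*)$ this solution is smooth, stays in a bounded set and has uniformly bounded curvature, while $\ell(\Gamma(t))\to\infty$ as $t\uparrow T_*$.
\end{theorem}
\begin{proof}
Multiply the kernels of lemma \ref{lem:copies} by a large constant $\lambda$. The curves $\ga_i=R_i\ga$ then solve \eqref{eq:dyn}, provided $\ga$ stays in $\mathcal U$ and solves
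\begin{equation}\label{eq:single}
\partial_t\ga=(\kappa+F)\nrml,\qquad F(x,t):=\lambda\int K(x,\ga)\,\rd s .
\end{equation}
By standard parabolic theory, a smooth solution of \eqref{eq:single} exists for as long as its position, length and curvature stay bounded.

\emph{Choice of constants.} Subscripts $\tau$ and $\nrml$ will denote components of the gradient or Hessian of a field. Along $\ga$ put
$$
b:=-\varphi_\nrml,\qquad k:=b-\varphi\kappa .
$$
Inside $\Omega$, $k$ is the geodesic curvature for the metric $|\rd x|/\varphi$. Choose $\beta>0$ with $|\nabla\varphi|^2+\varphi^2\ge9\beta^2$ on $\overline{\mathcal U}$. Let $\ga(0)$ be a counterclockwise circle in $\Omega$, so small that $k>\beta$ on it. We claim that the inequalities
\begin{equation}\label{eq:region}
b+\Theta\varphi^2>2\beta,\qquad k>\beta,\qquad|\kappa|<\kappa_*,\qquad\varphi>-\eta,\qquad\ell<C_1A,\qquad A>\tfrac12A(0)
\end{equation}
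persist. We take $\Theta$, $\kappa_*$ and $C_1$ large enough that they hold initially, with $\beta\kappa_*>\max_{\overline{\mathcal U}}|\nabla^2\varphi|$ and $C_1>6\kappa_*$. One further lower bound on $\Theta$, depending only on $\varphi$, appears below. We then take $\eta>0$ with
$$
\Theta\eta^2\le\beta,\qquad4\eta C_0C_1\le1,\qquad\eta<\min_{\partial\mathcal U}|\varphi|.
$$
Finally we take $\sigma$ small and $\lambda$ large. The symbol $o(1)$ denotes quantities that tend to zero in this limit, uniformly in space and time.

Consider a time interval starting at zero on which the non-strict form of \eqref{eq:region} holds. The curve cannot reach $\partial\mathcal U$, so it stays contractible in $\mathcal U$. We show that none of the inequalities can become an equality.

\emph{The integral inequalities.} Let $I:=\int\varphi\,\rd s$. By \eqref{eq:iso} and \eqref{eq:region},
$$
\int|\varphi|\,\rd s\le I+2\eta\ell\le I+\frac12\int|\varphi|\,\rd s .
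$$
Thus $\int|\varphi|\,\rd s\le2I$, $A\le2C_0I$ and $\ell\le2C_0C_1I$. It follows that
$$
F=M\big(\varphi+o(1)\big)\quad\text{in }C^2(\overline{\mathcal U}),\qquad M:=\lambda I\ge\frac{\lambda A(0)}{4C_0}.
$$
Since the rotation number is one, we conclude that
\begin{equation}\label{eq:area}
A'=-2\pi+\int F\,\rd s\ge\frac{MI}{2}\ge\frac{\lambda A^2}{8C_0^2},\qquad\ell'\le\kappa_*\int|F|\,\rd s\le3\kappa_*MI\le C_1A' .
\end{equation}
So the last two inequalities in \eqref{eq:region} remain strict.

\emph{The pointwise inequalities.} With $\cL=\partial_t-\partial_s^2$, equation \eqref{eq:single} gives
$$
\cL\ga=F\nrml,\qquad\cL\nrml=-F_\tau\tau+\kappa^2\nrml,\qquad\cL\kappa=F_{\tau\tau}+\kappa F_\nrml+\kappa^2F+\kappa^3 .
$$
As $|\kappa|\le\kappa_*$, we obtain
$$
M^{-1}\cL\varphi=-\varphi b+o(1),\qquad M^{-1}\cL b=\varphi_\tau^2-\varphi\varphi_{\nrml\nrml}+o(1),\qquad M^{-1}\cL\kappa=\varphi_{\tau\tau}-k\kappa+o(1).
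$$
Combining these with $\Delta\varphi=-\varphi$ and $\varphi\kappa=b-k$ gives
$$
M^{-1}\cL k=|\nabla\varphi|^2+\varphi^2-k^2+2M^{-1}\varphi_s\kappa_s+o(1).
$$
When a function first touches a constant lower bound, its $s$-derivative vanishes and its image under $\cL$ is non-positive. We exclude the four cases in turn.

If $b+\Theta\varphi^2=2\beta$, then $\varphi^2\le(2\beta+\max|\nabla\varphi|)/\Theta$. Up to $o(1)$, the quantity $M^{-1}\cL(b+\Theta\varphi^2)$ equals
$$
\varphi_\tau^2-\varphi\varphi_{\nrml\nrml}-2(2\beta-b)b=|\nabla\varphi|^2+(b-2\beta)^2-4\beta^2-\varphi\varphi_{\nrml\nrml}\ge5\beta^2-\varphi^2-|\varphi\varphi_{\nrml\nrml}| .
$$
This is at least $\beta^2$ when $\Theta$ is large.

If $k=\beta$, then $\beta\ge2\beta-\Theta\varphi^2-\kappa_*|\varphi|$, so $|\varphi|$ is bounded below at that point. The relation $k_s=0$ reads $\varphi\kappa_s=b_s-\varphi_s\kappa$, and it bounds $\kappa_s$ independently of $\sigma$ and $\lambda$. Hence $M^{-1}\cL k\ge8\beta^2+o(1)>0$.

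If $\kappa=\pm\kappa_*$, then $M^{-1}\cL(\mp\kappa)\ge\beta\kappa_*-\max|\nabla^2\varphi|+o(1)>0$.

If $\varphi=-\eta$, then $b\ge\beta$, and $M^{-1}\cL\varphi\ge\eta\beta+o(1)>0$.

Thus \eqref{eq:region} holds on the whole interval of smooth existence. This interval is finite by \eqref{eq:area}. The position and curvature stay bounded, so the length is unbounded. Since $\ell<C_1A$ and $A$ increases, $A\to\infty$. Then $\ell\to\infty$ by \eqref{eq:iso}.
\end{proof}

\section{Appendix: Proofs of Technical Lemmas}

\begin{proof}[Proof of lemma \ref{lem:short}]
We use the classical passage from area to energy in the Plateau problem. Fix $\eta>0$ and a homotopy $H$ of area less than $d(\ga,\tilde\ga)+\eta$. We may take $H$ independent of $\lambda$ near both ends. Since area is continuous in $W^{1,2}$, we may then take $H$ smooth. Add a small multiple of the flat metric to the pull-back of the Euclidean metric. This gives a Riemannian metric on $\T\times[0,1]$, still of area less than $d(\ga,\tilde\ga)+\eta$, for which $H$ is $1$-Lipschitz. The Dirichlet energy $\frac12\int|\nabla H|^2$ is at most this area.

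By uniformization, the annulus is conformal to a flat cylinder $\T\times[0,L]$. The conformal map is a diffeomorphism, smooth up to the boundary, and we may choose it to preserve each end and its orientation. On the cylinder, replace $H$ by the harmonic map $\hat H$ with the same boundary values. The area of $\hat H$ is at most its energy, which is less than $d(\ga,\tilde\ga)+\eta$. Since $\partial_x\hat H$ is harmonic, $|\partial_x\hat H|$ is subharmonic. The length $\int_{\T}|\partial_x\hat H|\,\rd x$ is therefore convex in $\lambda$, and it is bounded by its values at the ends. The end loops are orientation-preserving reparametrizations of $\ga$ and $\tilde\ga$. Isotopies of $\T$ join them to $\ga$ and $\tilde\ga$ with zero area and constant length.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:sep}]
Regard each immersion as a periodic function of arclength on $\R$. Choose $r$, smaller than its length, so that $|\ga(s)-\ga(s')|\ge|s-s'|/2$ whenever $|s-s'|\le r$. Require the same for $\tilde\ga$ if it is an immersion. Fix $0<h<r/24$.

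There is a homotopy from $\ga$ to $\tilde\ga$ whose image has measure less than $h^2$. This image misses a translate of the lattice $h\Z^2$. Radial projection from the lattice points retracts their complement onto the dual grid, and it moves points by at most $h$. The two loops thus project to freely homotopic loops in the grid. Lift these to paths $\beta,\tilde\beta$ in its universal covering tree, equivariant under the same deck transformation $\mathsf g$.

Call $|s-s'|$ a \emph{return time} if $\beta(s)=\beta(s')$. A return time that is at most $r$ is at most $4h$, by the choice of $r$. Suppose that there is a return time $L>r$, and divide the corresponding interval into thirds. Their images are subtrees that intersect pairwise, so they have a common point. This produces a return time in $[L/6,2L/3]$. It exceeds $4h$, and hence it exceeds $r$. Repeating the argument leads to a contradiction. So all return times are at most $4h$.

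In particular $\mathsf g\ne1$, so $\tilde\ga$ is not constant and the same conclusion applies to $\tilde\beta$. The transformation $\mathsf g$ translates an axis with consecutive vertices $v_j$, $j\in\Z$, and both paths run from one end of this axis to the other. Let $s_j$ be the first time at which $\beta$ reaches $v_j$. Between the times $s_j+4h$ and $s_{j+1}$, the path lies on the edge $[v_j,v_{j+1}]$. During that period $\ga$ stays in a set of diameter $3h$, so $s_{j+1}-s_j\le10h$. The same holds for the corresponding times $\tilde s_j$. Matching $s_j$ with $\tilde s_j$ gives an orientation-preserving homeomorphism of the parameter circles under which the two curves differ by at most $22h$. As $h$ is arbitrary, their oriented Fr\'echet distance is zero. Their arclength parametrizations therefore agree up to a shift.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} S.~J. Altschuler and M.~A. Grayson. Shortening space curves and flow through singularities. {\em J. Differential Geom.}, 35:283--298, 1992.

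\bibitem{An} S.~Angenent. Parabolic equations for curves on surfaces, I and II. {\em Ann. of Math.}, 132:451--483, 1990, and 133:171--215, 1991.

\bibitem{BKS} M.~Bene\v{s}, M.~Kol\'a\v{r}, and D.~\v{S}ev\v{c}ovi\v{c}. Qualitative and numerical aspects of a motion of a family of interacting curves in space. arXiv:2201.02895, 2022.

\bibitem{CS} Y.~Canzani and P.~Sarnak. Topology and nesting of the zero set components of monochromatic random waves. arXiv:1701.00034.

\bibitem{De} K.~Deckelnick. Weak solutions of the curve shortening flow. {\em Calc. Var. Partial Differential Equations}, 5:489--510, 1997.

\bibitem{EWW} T.~Ekholm, B.~White, and D.~Wienholtz. Embeddedness of minimal surfaces with total boundary curvature at most $4\pi$. {\em Ann. of Math.}, 155:209--234, 2002.

\bibitem{FGT} C.~Foias, C.~Guillop\'e, and R.~Temam. New a priori estimates for Navier--Stokes equations in dimension 3. {\em Comm. Partial Differential Equations}, 6:329--359, 1981.

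\bibitem{Hu} G.~Huisken. Asymptotic behavior for singularities of the mean curvature flow. {\em J. Differential Geom.}, 31:285--299, 1990.

\bibitem{La} J.~Lauer. A new length estimate for curve shortening flow and low regularity initial data. {\em Geom. Funct. Anal.}, 23:1934--1961, 2013.

\bibitem{Le} J.~Leray. Sur le mouvement d'un liquide visqueux emplissant l'espace. {\em Acta Math.}, 63:193--248, 1934.

\bibitem{LT} Y.~Liu and Y.~Tonegawa. Existence of curvature flow with forcing in a critical Sobolev space. arXiv:2411.18284, 2024.

\bibitem{MvB} S.~G. McCalla and J.~H. von Brecht. Fronts under arrest: Nonlocal boundary dynamics in biology. {\em Phys. Rev. E}, 94:060401, 2016.

\bibitem{Murri} J.~W. Murri, C.~Dudiak, J.~N. Wilking, S.~G. McCalla, and H.~Schaeffer. Learning interaction kernels for nonlocal bacterial growth models. arXiv:2611.37992, 2026.

\bibitem{Pe} G.~Perelman. Finite extinction time for the solutions to the Ricci flow on certain three-manifolds. arXiv:math/0307245, 2003.

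\bibitem{SW} P.~Sarnak and I.~Wigman. Topologies of nodal sets of random band-limited functions. {\em Comm. Pure Appl. Math.}, 72:275--342, 2019.

\bibitem{Ug} T.~Ugaheri. On the general potential and capacity. {\em Japan. J. Math.}, 20:37--43, 1950.

\bibitem{vBMK} J.~H. von Brecht, S.~G. McCalla, and E.~H. Kim. Fronts under arrest II: Analytical foundations. arXiv:2311.01633, 2023.

\bibitem{ZOKA} Y.~Zhang, C.~Olson, I.~Khan, and S.~Angenent. Nonconvex ancient solutions to curve shortening flow. arXiv:2204.05253, 2022.

\end{thebibliography}
\end{document}
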